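# A short proof of the existence of global flows with invariant Gaussian measure for the modified SQG equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nahmod, Pavlović, Staffilani and Totz constructed solutions of the inviscid modified SQG equations on the torus, with arbitrarily long lifespan, that leave the Gaussian enstrophy measure invariant. We give a self-contained proof in four short steps. The nonlinearity is constructed by one application of Bessel's inequality. The solution is the coordinate process under any limit point of the laws of the Galerkin flows. Beyond elementary analysis, the proof uses only the theorems of Liouville, Arzelà–Ascoli and Prokhorov.

## 1. The theorem

Give $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ normalized Lebesgue measure. The unknowns are real and have mean zero. Let $e_1,e_2,\dots$ be the orthonormal basis consisting of the functions $\sqrt2\cos(k\cdot z)$ and $\sqrt2\sin(k\cdot z)$, with one $k$ taken from each pair $\pm k\in\mathbb Z^2\setminus\{0\}$. Write $k_i$ for the wave vector of $e_i$, and order the basis so that $\lambda_i=|k_i|$ is nondecreasing. Then $|D|e_i=\lambda_ie_i$, where $|D|=(-\Delta)^{1/2}$, and

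$$\sum_i\lambda_i^{-p}<\infty\qquad\text{for }p>2.\tag{1}$$

The Sobolev space $H^s$ has norm $\|f\|_s^2=\sum_i\lambda_i^{2s}\langle f,e_i\rangle^2$. Put $X^\sigma=\bigcap_{s<\sigma}H^s$, with the topology given by these norms.

The modified SQG equation is
$$\partial_t\theta+u\cdot\nabla\theta=0,\qquad u=\nabla^\perp|D|^{-1-\delta}\theta .$$
The case $\delta=1$ is the Euler equation. Following [NPST], we use the unknown $\psi=|D|^{-1}\theta$. With $\{f,g\}=\nabla^\perp f\cdot\nabla g$, the equation reads
$$\partial_t\psi=B(\psi),\qquad B(\psi)=-|D|^{-1}\big\{|D|^{-\delta}\psi,\ |D|\psi\big\}.$$

Our coordinates are $x_i=\langle\theta,e_i\rangle=\lambda_i\langle\psi,e_i\rangle$. The *enstrophy measure* $\rho$ is the law of $\psi=\sum_i\lambda_i^{-1}x_ie_i$ when the $x_i$ are independent standard Gaussians, that is, when $\theta$ is white noise. By (1), $\int\|\psi\|_s^2\,d\rho<\infty$ for $s<0$. Thus $\rho$ is carried by $X^0\subset X^{-2}$.

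For such rough $\psi$, the nonlinearity is defined by truncation. Let $\Pi_n$ be the projection onto the span of $e_1,\dots,e_n$, and set $B^n(\psi)=\Pi_nB(\Pi_n\psi)$.

**Theorem.** *Let $\delta>0$.*

*(a) The maps $B^n$ converge in $L^2(\rho;H^s)$ for every $s<-2$. We denote by $B$ any Borel version of the limit with values in $X^{-2}$.*

*(b) On some probability space there is a random variable $\Psi$ with values in $C(\mathbb R;X^{-2})$ such that, almost surely,*
$$\Psi(t)=\Psi(0)+\int_0^tB(\Psi(\tau))\,d\tau\qquad\text{for all }t\in\mathbb R.\tag{2}$$
*The integral is a Bochner integral in each $H^s$, $s<-2$. The process $\Psi$ is stationary, and $\Psi(t)$ has law $\rho$ for every $t$. In particular, $\mathbb E\,F(\Psi(t))=\int F\,d\rho$ for every measurable $F$ that is nonnegative or $\rho$-integrable.*

Part (b), restricted to $0<\delta\le1$ and $t\in[0,T]$, gives the main theorem of [NPST] (Theorem 2.1 there). Part (a) corresponds to their Propositions 4.1 and 4.2. As in [NPST], uniqueness is not asserted.

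Two conventions are immaterial. Step 1 shows that the square frequency cutoffs of [NPST] define the same $B$. Also, replacing $\Psi(t)$ by $\kappa\Psi(\kappa t)$ gives the theorem with the covariance of $\rho$ multiplied by any $\kappa^2>0$.

## 2. Earlier proofs, and what is new

I know of three routes to this result.

1. **Galerkin approximation and Skorokhod representation.** This is the method of Albeverio and Cruzeiro [AC] for $\delta=1$, and of [NPST] for $0<\delta\le1$.

2. **Point vortices.** Flandoli [F] treated $\delta=1$, and Flandoli and Saal [FS] treated $0<\delta<1$. They obtain stationary solutions with the optimal path regularity, $\psi\in C([0,T];X^0)$. Besides a compactness argument, this route needs a non-collision theorem for the singular vortex system and a central limit theorem.

3. **The superposition principle.** Ammari, Farhat and Sohinger [AFS] obtain global solutions from a general theorem on Liouville equations, taking the facts specific to this equation from [NPST]. The deduction is short, but it rests on those facts and on an infinite-dimensional superposition principle. The standard proof of that principle passes to the limit twice: after a mollification in $\mathbb R^n$ [AGS, Theorem 8.2.1], and then as $n\to\infty$ [AT, Theorem 7.1].

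The contribution of this note is a simpler proof, which uses no result from these papers. It keeps the Galerkin flows of [AC] and replaces the rest of the argument of [NPST] as follows.

| Task | In [NPST] | Here |
|---|---|---|
| Constructing $B$ | Three lattice sums, two of them split into low and high frequencies; the argument is repeated for convergence | One orthogonal series, bounded by Bessel's inequality with no cases |
| Compactness | A space-time Gagliardo–Nirenberg inequality, two moment lemmas, and a diagonal argument in $s$ | One moment bound in one Hilbert space; the equation supplies the remaining regularity |
| Passing to the limit | Skorokhod representation, transfer of the equation to the new space, four error terms, and Vitali's theorem | One consequence of Fubini's theorem, used twice |

Compared with route 2, there is no singular ODE and no central limit theorem. Compared with route 3, the estimate on $B$ is much shorter, there is no continuity equation or mollification, and only one limit of measures is taken.

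Several ideas are borrowed. Describing an ideal fluid by structure constants goes back to Arnold [A]. The symmetrization in (3) is used in [AC] and [NPST]. Testing a limit law against a fixed continuous vector field, as in Step 4, is a device from the proof of the superposition principle [AGS, AT]. It takes only a few lines here because all the laws involved have exactly the same one-time marginals.

## 3. Proof of the theorem

### Step 1. The nonlinearity

Set
$$c_{ijl}=\langle\{e_i,e_j\},e_l\rangle,\qquad a_j=\lambda_j^{-1-\delta}.$$
The array $c_{ijl}$ is antisymmetric in $i,j$. It is antisymmetric in $j,l$ by integration by parts, since $\nabla^\perp e_i$ is divergence free. Hence it is **totally antisymmetric**.

Substituting $\psi=\sum_j\lambda_j^{-1}x_je_j$ gives $B^n=\sum_{i\le n}\lambda_i^{-1}b_i^ne_i$, where
$$b_i^n=-\sum_{j,l\le n}a_jc_{ijl}\,x_jx_l=\sum_{j<l\le n}(a_l-a_j)\,c_{ijl}\,x_jx_l .\tag{3}$$
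The monomials $x_jx_l$ with $j<l$ are orthonormal in $L^2(\rho)$. So the $B^n$ are partial sums of an orthogonal series in $L^2(\rho;H^s)$, indexed by the triples $(i,j,l)$ with $j<l$. The squared norms of its terms add up to
$$\sum_i\lambda_i^{2s-2}S_i,\qquad\text{where}\quad S_i=\sum_{j<l}(a_l-a_j)^2c_{ijl}^2 .$$

The function $\{e_i,e_j\}$ is bounded by $2\lambda_i\lambda_j$, so Bessel's inequality gives $\sum_lc_{ijl}^2\le4\lambda_i^2\lambda_j^2$. Its frequencies are among $\pm k_i\pm k_j$. Hence, if $j<l$ and $c_{ijl}\ne0$, then $\lambda_j\le\lambda_l\le\lambda_j+\lambda_i$, and the mean value theorem gives $|a_l-a_j|\le(1+\delta)\lambda_i\lambda_j^{-2-\delta}$. Therefore
$$S_i\le4(1+\delta)^2\lambda_i^4\sum_j\lambda_j^{-2-2\delta}=C_\delta\,\lambda_i^4 .\tag{4}$$
The constant is finite by (1), because $\delta>0$.

By (1) again, $\sum_i\lambda_i^{2s-2}S_i\le C_\delta\sum_i\lambda_i^{2s+2}<\infty$ for $s<-2$. So the orthogonal series converges, and its sum does not depend on the order of summation. This proves (a).

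### Step 2. The truncated flows

The equation $\dot\psi=B^n(\psi)$ says that $\dot x_i=b_i^n(x_1,\dots,x_n)$ for $i\le n$, while the other coordinates stay constant. By (3) and total antisymmetry,
$$\sum_{i\le n}x_ib_i^n=0,\qquad\frac{\partial b_i^n}{\partial x_i}=0 .$$
By the first identity, the flow in $\mathbb R^n$ preserves the Euclidean norm, so it exists for all time. By the second identity and Liouville's theorem, it preserves Lebesgue measure. It therefore preserves the standard Gaussian measure on $\mathbb R^n$, and the full flow preserves the product measure $\rho$.

Let $W=C(\mathbb R;H^{-4})$ with the topology of locally uniform convergence. This is a Polish space. Let $P_n$ be the law on $W$ of the trajectory $\gamma$ of the truncated flow, when $\gamma(0)$ has law $\rho$. Then $P_n$ is invariant under time shifts, and each $\gamma(t)$ has law $\rho$ under $P_n$.

### Step 3. A limit law

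Under $P_n$ we have $\dot\gamma=B^n(\gamma)$. By invariance and (a),
$$\mathbb E_{P_n}\Big[\|\gamma(0)\|_{-3}^2+\int_{\mathbb R}e^{-|t|}\|\dot\gamma(t)\|_{-3}^2\,dt\Big]=\int\big(\|\psi\|_{-3}^2+2\|B^n(\psi)\|_{-3}^2\big)\,d\rho\le C,$$
with $C$ independent of $n$. So the expression in brackets is at most $M$ with probability at least $1-C/M$. When it is, Cauchy–Schwarz gives
$$\|\gamma(0)\|_{-3}^2\le M,\qquad\|\gamma(t)-\gamma(t')\|_{-3}^2\le Me^T|t-t'|\quad\text{whenever }|t|,|t'|\le T .$$
Since $H^{-3}$ embeds compactly in $H^{-4}$, the Arzelà–Ascoli theorem shows that these bounds define a relatively compact subset of $W$.

Thus $(P_n)$ is tight. By Prokhorov's theorem, a subsequence converges weakly to a probability measure $P$ on $W$. Time shifts and evaluations are continuous on $W$. Hence $P$ is shift invariant, and each $\gamma(t)$ has law $\rho$ under $P$.

### Step 4. The limit law is carried by solutions

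Fix $t\in\mathbb R$, and write $L^1=L^1(\rho;H^{-4})$. For Borel $f\in L^1$, define
$$R_f(\gamma)=\gamma(t)-\gamma(0)-\int_0^tf(\gamma(\tau))\,d\tau .$$
Let $Q$ be $P$ or any $P_n$. All one-time marginals of $Q$ equal $\rho$. By Fubini's theorem, $R_f$ is therefore defined $Q$-almost surely, and
$$\mathbb E_Q\|R_f-R_g\|_{-4}\le|t|\,\|f-g\|_{L^1}.\tag{5}$$

Fix $m$. Since $B^m$ is a polynomial in finitely many coordinates, $\|R_{B^m}\|_{-4}$ is a nonnegative continuous function on $W$. Its expectation is thus lower semicontinuous under weak convergence. Moreover, $R_{B^n}=0$ holds $P_n$-almost surely. Along the subsequence, (5) and (a) give
$$\mathbb E_P\|R_{B^m}\|_{-4}\le\liminf_n\mathbb E_{P_n}\|R_{B^m}-R_{B^n}\|_{-4}\le|t|\,\|B^m-B\|_{L^1}.$$
Applying (5) once more, with $Q=P$, we get
$$\mathbb E_P\|R_B\|_{-4}\le2|t|\,\|B^m-B\|_{L^1}\longrightarrow0\qquad\text{as }m\to\infty .$$
So $P$-almost every $\gamma$ satisfies (2) for all rational $t$, and hence for all $t$ by continuity.

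Finally, $\gamma(0)\in X^{-2}$ almost surely. By (a) and Fubini's theorem, applied to a sequence $s\uparrow-2$, almost surely $B(\gamma(\cdot))\in L^1_{\rm loc}(\mathbb R;H^s)$ for every $s<-2$. The right side of (2) is then continuous in each of these spaces, so $\gamma\in C(\mathbb R;X^{-2})$.

On the probability space $(W,P)$, put $\Psi=\gamma$ on a Borel set of full measure where all this holds, and $\Psi=0$ elsewhere. This map is measurable into $C(\mathbb R;X^{-2})$, whose Borel $\sigma$-algebra is generated by the coordinates $\langle\gamma(t),e_i\rangle$. By Step 3, $\Psi$ is stationary with marginals $\rho$. This proves (b). ∎

## 4. Two complements

Neither is needed for the theorem. The first shows that the short proof also yields the regularity obtained from point vortices in [F, FS].

**Proposition 1.** *Almost surely, $\Psi\in C(\mathbb R;X^0)$.*

*Proof.* Let $x_i(t)$ be the coordinates of $\Psi(t)$, and let $b_i=\lambda_i\langle B,e_i\rangle$. By (2), $x_i$ is locally absolutely continuous with $\dot x_i=b_i(\Psi)$. By (4), $\|b_i\|_{L^2(\rho)}=S_i^{1/2}\le C\lambda_i^2$. Each $x_i(t)$ is a standard Gaussian. So for even $p\ge2$, Cauchy–Schwarz gives
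$$\mathbb E\sup_{|t|\le T}x_i(t)^p\le\mathbb E\,x_i(0)^p+p\int_{-T}^T\mathbb E\big[|x_i(t)|^{p-1}|b_i(\Psi(t))|\big]\,dt\le C\lambda_i^2,$$
where $C$ depends on $p,T,\delta$. Given $s<0$, choose $p>2/|s|$. By Jensen's inequality and (1),
$$\mathbb E\sum_i\lambda_i^{2s-2}\sup_{|t|\le T}x_i(t)^2\le C\sum_i\lambda_i^{2s-2+4/p}<\infty .$$
Thus, almost surely, the series $\sum_i\lambda_i^{-1}x_i(t)e_i$ converges in $H^s$ uniformly on $[-T,T]$. Let $s\uparrow0$ and $T\uparrow\infty$ along sequences. ∎

The second shows that the Bessel argument does not depend on the frequency lattice.

**Proposition 2.** *Replace $\mathbb T^2$ by a smooth closed connected oriented Riemannian surface. Let $(e_i)$ be a real orthonormal basis of mean-zero eigenfunctions, with $-\Delta e_i=\lambda_i^2e_i$ and $\lambda_i>0$ nondecreasing. Then the theorem holds with the exponent $-2$ replaced by $-5$, and Proposition 1 holds unchanged.*

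*Proof.* Weyl's law, $\lambda_i^2\asymp i$, gives (1). The only other use of the torus was in the proof of (4).

Let $V_i=\{e_i,\cdot\}$. The commutator $[\Delta,V_i]$ is a second-order differential operator with coefficients bounded by $C\|e_i\|_{C^3}$. Elliptic regularity and the embedding $H^5\subset C^3$ give $\|[\Delta,V_i]e_j\|_{L^2}\le C\lambda_i^5\lambda_j^2$. For $j<l$ we also have
$$\langle[\Delta,V_i]e_j,e_l\rangle=(\lambda_j^2-\lambda_l^2)\,c_{ijl},\qquad|a_l-a_j|\le\tfrac{1+\delta}2\,\lambda_j^{-3-\delta}(\lambda_l^2-\lambda_j^2).$$
Bessel's inequality in $l$ now yields
$$S_i\le C\lambda_i^{10}\sum_j\lambda_j^{-2-2\delta}\le C'\lambda_i^{10}.$$
This gives (a) for $s<-5$. Steps 2–4 apply with $H^{-6},H^{-7}$ in place of $H^{-3},H^{-4}$. The proof of Proposition 1 applies with $\|b_i\|_{L^2(\rho)}\le C\lambda_i^5$ and $p>5/|s|$. ∎
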